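\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\f}{\mathbf f}
\newcommand{\h}{\mathbf h}
\newcommand{\X}{\mathbf X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}

\title{Exact linear independence exponents of the values of Mahler functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We express the linear independence exponent of the values of a Mahler system, at every rational point $a/b$ where these values are linearly independent, through one Hermite--Pad\'e invariant of the functions. V\"a\"an\"anen and Wu gave upper bounds for five pairs of functions, for $|a|$ small compared with $b$. For four of these pairs we find the exact exponent at all non-zero rational points of the unit disc. For the fifth we find it when $|a|\ge b^{11/83}$, and improve the bound otherwise.
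\end{abstract}

\section{Introduction and results}

This paper determines linear independence exponents of the values of Mahler functions at rational points. Let $n,d\ge2$, and let $\f=(f_1,\dots,f_n)^T$, $f_1=1$, consist of series in $\Q[[z]]$ which converge in a disc $|z|<r\le1$, are linearly independent over $\Q(z)$, and satisfy
\begin{equation}\label{system}
\f(z^d)=\cA(z)\f(z),\qquad \cA\in \mathrm{GL}_n(\Q(z)).
\end{equation}

The linear independence exponent $\mu(\gamma_2,\dots,\gamma_n)$ of real numbers $\gamma_i$ is the infimum of the $\mu$ such that
\[
|h_1+h_2\gamma_2+\dots+h_n\gamma_n|>\|\h\|^{-\mu}
\]
for all but finitely many $\h\in\Z^n$, where $\|\cdot\|$ is the maximum norm. It is at least $n-1$ by Dirichlet's theorem. Throughout,
\[
\alpha=a/b,\qquad \gcd(a,b)=1,\qquad b\ge2,\qquad 0<|\alpha|<r,\qquad \lambda=\frac{\log|a|}{\log b}\in[0,1).
\]
For a row $P\in\Q[z]^n$, let $\deg P$ be the largest degree of its entries. Its \emph{order} $\omega(P)$ is the order of vanishing of $P\cdot\f$ at $0$. Put
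\[
\rho=\rho(\f)=\limsup_{\deg P\to\infty}\frac{\omega(P)}{\deg P}.
\]
Our general result, Theorem~\ref{general} in Section~4, is that
\begin{equation}\label{formula}
\mu\bigl(f_2(\alpha),\dots,f_n(\alpha)\bigr)=\max\{n-1,\ (1-\lambda)\rho-1\}
\end{equation}
whenever the numbers $f_1(\alpha),\dots,f_n(\alpha)$ are linearly independent over $\Q$.

The closest earlier work is that of V\"a\"an\"anen and Wu \cite{VW}. For $n=3$ they obtained upper bounds for $\mu$, assuming that certain determinants do not vanish, that $\alpha$ is a regular point of \eqref{system}, and that $\lambda$ is small. In their five applications $\lambda<1/4$. Finiteness of such exponents is known in great generality, see Nishioka \cite{Ni} and Adamczewski and Faverjon \cite{AF26}. For $n=2$ and $\lambda=0$, exact exponents were found in \cite{Bu,BHWY}, and Badziahin \cite{Ba} expressed the exponent through the continued fraction of the function; see also \cite{Ra}. Formula \eqref{formula} extends this relation to all $n$ and $\lambda$. Its proof uses the Subspace Theorem, so the resulting measures are not effective.

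We now state the consequences for the five pairs of \cite{VW}. In Theorems~\ref{thue}--\ref{dilcher}, $\alpha$ is any rational number with $0<|\alpha|<1$.

\subsection{The Thue--Morse product and its square}
Let $T(z)=\prod_{j\ge0}(1-z^{2^j})$. The bound in \cite{VW} is $91/(32-104\lambda)$, for $\lambda<7/29$.

\begin{theorem}\label{thue}
We have $\displaystyle \mu\bigl(T(\alpha),T^2(\alpha)\bigr)=\max\Bigl\{2,\frac{11-16\lambda}{5}\Bigr\}$.
\end{theorem}

\subsection{The Stern and twisted Stern series}
Let $A(0)=B(0)=1$ and
\[
A(z)=(1+z+z^2)A(z^2),\qquad B(z)=2-(1+z+z^2)B(z^2).
\]
The bounds in \cite{VW} are at least $26/9=2.88\ldots$ and require $\lambda<5/29$.

\begin{theorem}\label{stern}
We have $\mu(A(\alpha),B(\alpha))=2$ if $\lambda\ge11/83$. For smaller $\lambda$,
\[
\mu\bigl(A(\alpha),B(\alpha)\bigr)\le\frac{59-83\lambda}{24}\le 2.458\ldots.
\]
\end{theorem}

This is the one example in which we have not determined $\rho$. We prove only $3\le\rho\le83/24$, using determinants computed in \cite{VW}.

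\subsection{Two Lambert series}
Let $G_3(z)=\sum_{j\ge0}z^{3^j}/(1-z^{3^j})$ and $F_3(z)=-G_3(-z)$. The bounds in \cite{VW} are at least $129/37=3.48\ldots$ and require $\lambda<7/29$.

\begin{theorem}\label{lambert}
We have $\mu\bigl(G_3(\alpha),F_3(\alpha)\bigr)=\max\{2,\ 3-4\lambda\}$.
\end{theorem}

\subsection{The Rudin--Shapiro series}
Let $R(z)=\sum r_jz^j$ be given by $R(0)=1$ and $R(z)=R(z^2)+zR(-z^2)$. The bounds in \cite{VW} are at least $13/4$ and require $\lambda<3/13$.

\begin{theorem}\label{rudin}
We have $\displaystyle \mu\bigl(R(\alpha),R(-\alpha)\bigr)=\max\Bigl\{2,\frac{16-23\lambda}{7}\Bigr\}$.
\end{theorem}

\subsection{The Dilcher--Stolarsky function}
Let $S(z)=1+z+z^3+\cdots$ be the solution of $S(z^{16})=(1+z+z^2)S(z^4)-zS(z)$ introduced in \cite{DS}. The bound in \cite{VW} is $167/(25-93\lambda)\ge6.68$, for $\lambda<1/5$.

\begin{theorem}\label{dilcher}
We have $\mu\bigl(S(\alpha),S(\alpha^4)\bigr)=\max\{2,\ 5-6\lambda\}$.
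\end{theorem}

Section~2 concerns the invariant $\rho$ and gives a criterion which reduces its calculation to a finite elimination. Section~3 contains the arithmetic lemma from which \eqref{formula} is deduced in Section~4. The examples are treated in Section~5, and the two eliminations needed there are recorded in the Appendix.

\section{Hermite--Pad\'e approximations}

Linear algebra gives $\rho\ge n$. Nishioka's zero estimate \cite[Theorem 4.3]{Ni} gives $\omega(P)=O(1+\deg P)$ for $P\ne0$, so $\rho<\infty$. Non-zero rows of bounded degree have bounded order. Hence $\rho$ is the infimum of the $\rho'$ for which there is a constant $c\geq0$ with
\begin{equation}\label{zero}
\omega(P)\le\rho'\deg P+c\qquad\text{for all }P\ne0.
\end{equation}
It is enough to check \eqref{zero} for \emph{primitive} rows, those whose entries have no common factor. Also, $\rho$ depends only on the $\Q(z)$-span of the $f_i$, and it is unchanged if $z/(1+z)$ is taken as the variable.

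In the rest of this section $\Q$ may be replaced by any field $K$, and $n=3$. Fix real weights $s_1,s_2,s_3$ and put $\deg_sP=\max_j(\deg P_j+s_j)$. A basis $E_1,E_2,E_3$ of the $K[z]$-module $\cM_t=\{P:\omega(P)\ge t\}$ is produced by the following standard elimination \cite{BL}, which starts from the unit rows at $t=0$.

\begin{quote}
\emph{Step $t$.} Among the $E_j$ of order exactly $t$, take one of least weighted degree, with the least index in case of a tie. Call it the \emph{pivot}. Subtract constant multiples of it from the other two rows so that their orders exceed $t$. Then multiply the pivot by $z$.
\end{quote}

A pivot exists because $(z^t,0,0)$ has order $t$. At every stage, the last entry at which $E_j$ attains its weighted degree is the $j$th. Thus $\deg_sE_j-s_j$ is the number of times that $E_j$ has been the pivot, and
\[
\deg_s\sum g_jE_j=\max_j(\deg g_j+\deg_sE_j).
\]
Let $e(t)$ be the middle one of the three weighted degrees of the basis of $\cM_t$. Then every row in $\cM_t$ of weighted degree less than $e(t)$ is a polynomial multiple of the basis row of least weighted degree. Moreover $e(t)\le e(t+1)\le e(t)+1$.

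Suppose now that for each $M=2^m$ there is a polynomial matrix $\cB_M$ with $\f(z)=\cB_M(z)\f(z^M)$. Splitting exponents modulo $M$ gives
\begin{equation}\label{split}
P\cB_M=\sum_{0\le i<M}z^i\Phi^{(i)}(z^M),\qquad
\omega(P)=\min_i\bigl(i+M\omega(\Phi^{(i)})\bigr).
\end{equation}

\begin{lemma}\label{descent}
Assume that $\det\cB_M$ divides $z^{M-1}$ and that the $j$th column of $\cB_M$ has degree at most $-s_jM$. Let $\rho_0>1$ and an integer $t_0\ge1$ satisfy
\begin{equation}\label{criterion}
(\rho_0-1)e(t)+e(t+1)\ge t+1\qquad(t_0\le t<2t_0).
\end{equation}
Then every primitive $P$ of large degree with $\omega(P)>\rho_0\deg P$ has, up to a constant factor, the form
\begin{equation}\label{lift}
P=z^i\Phi(z^M)\cB_M^{-1},\qquad 0\le i<M,
\end{equation}
where $\Phi$ is primitive, is the pivot of a step $t\in[t_0,2t_0)$, and satisfies $\rho_0\deg_s\Phi<t$.
\end{lemma}

\begin{proof}
Put $h=\deg P$. Choose $M$ with $\tau=\omega(P)/M\in[t_0,2t_0)$, and write $\omega(P)=Mt+i_0$ with $0\le i_0<M$. In \eqref{split} we have $\deg_s\Phi^{(i)}\le(h-i)/M$. All the $\Phi^{(i)}$ lie in $\cM_t$ and have weighted degree less than $\tau/\rho_0$. The rows $\Phi^{(i)}$ for $i<i_0$ and $z\Phi^{(i)}$ for $i\ge i_0$ lie in $\cM_{t+1}$ and have weighted degree less than $\tau/\rho_0+t+1-\tau$. If two of the $\Phi^{(i)}$ were independent over $K(z)$, we would get
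\[
e(t)<\tau/\rho_0,\qquad e(t+1)<\tau/\rho_0+t+1-\tau,
\]
contrary to \eqref{criterion}.

Thus $P\cB_M=g(z)\Phi(z^M)$ with $\Phi$ primitive and $g\in K[z]$. Multiplying by the adjugate of $\cB_M$ shows that $g$ divides $\det\cB_M$, since $P$ is primitive. So we may take $g=z^i$ with $i<M$. Then $i=i_0$, $\omega(\Phi)=t$ and $\rho_0\deg_s\Phi\le\rho_0(h-i)/M<t$. Finally, \eqref{criterion} and $e(t+1)\le e(t)+1$ give $\rho_0e(t)\ge t$. Hence $\Phi$ is a constant multiple of the basis row of least weighted degree. This row has order exactly $t$, so it is the pivot.
\end{proof}

\section{The arithmetic lemma}

We use Schlickewei's $p$-adic version of Schmidt's Subspace Theorem in the following form, see \cite[Section 7.2]{BG}.

\begin{quote}
\emph{Let $\Sigma$ be a finite set of primes, let $L_1,\dots,L_w$ be independent rational linear forms in $w$ variables, and let $\varepsilon>0$. The non-zero $\mathbf Z\in\Z^w$ with
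\[
\prod_{i=1}^w\Bigl(|L_i(\mathbf Z)|\prod_{p\in\Sigma}|Z_i|_p\Bigr)\le\|\mathbf Z\|^{-\varepsilon}
\]
lie in finitely many proper subspaces of $\Q^w$.}
\end{quote}

The device of multiplying a small form by many powers of a $\Sigma$-unit is due to Corvaja and Zannier \cite{CZ02,CZ05}. Li and Hong \cite{LH} combine it with the choice of a minimal subspace to study lacunary series. Here a reduced basis of the minimal subspace supplies the divisibility that makes the estimate sharp.

\begin{lemma}\label{key}
Let $\rho'$ and $c$ satisfy \eqref{zero}, and let $\ell,q$ be real. Suppose that for infinitely many positive integers $N$ there is a non-zero $\X\in\Z^n$ with
\[
\|\X\|\le b^{\ell N},\qquad |\X\cdot\f(\alpha^N)|\le b^{(\ell-q)N}.
\]
Then $q\le\max\{n,(1-\lambda)\rho'\}\,\ell+c$.
\end{lemma}

\begin{proof}
Fix one $\X$ for each such $N$, and write $x=\alpha^N$, so that $|x|=b^{-(1-\lambda)N}$. Implied constants do not depend on $N$.

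For a subspace $W$ of $\Q(z)^n$, let $W(x)$ be the span of the values at $x$ of a basis of $W$. Two bases give the same $W(x)$ for large $N$. Choose $W$ of least dimension $k\ge1$ such that $\X\in W(x)$ for infinitely many $N$, and keep only these $N$.

Let $V_1,\dots,V_k\in\Z[z]^n$ be a basis of the $\Q[z]$-module $W\cap\Q[z]^n$ for which the sum of the degrees $d_i=\deg V_i$ is least. The leading coefficient vectors of the $V_i$ are independent, since otherwise a degree could be lowered. The module is a direct summand of $\Q[z]^n$, so the values of the $V_i$ at any complex point are also independent. Write
\[
\X=y_1V_1(x)+\dots+y_kV_k(x),\qquad y_i\in\Q.
\]
By the minimality of $k$,
\begin{equation}\label{norelation}
\text{no fixed non-zero $(Q_i)\in\Q[z]^k$ satisfies $\textstyle\sum_i Q_i(x)y_i=0$ for infinitely many $N$.}
\end{equation}

The maximal minors of the matrix with rows $\eta^{d_i}V_i(\xi/\eta)$ are binary forms without a common projective zero. The ideal which they generate in $\Z[\xi,\eta]$ therefore contains $D\xi^j$ and $D\eta^j$ for some positive integers $D,j$. So the greatest common divisor of their values at $(a^N,b^N)$ divides $D$, and Cramer's rule gives $Dy_i\in b^{d_iN}\Z$. Replace $\X$ by $D\X$. Since the $V_i(0)$ are independent, we now have
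\begin{equation}\label{ysize}
y_i\in b^{d_iN}\Z,\qquad |y_i|\ll b^{\ell N}.
\end{equation}
By \eqref{norelation}, $y_i\ne0$ for large $N$. Hence $d_i\le\ell$.

Number the $V_i$ so that $\omega_1=\omega(V_1)$ is the least of their orders. Then $g_i=(V_i\cdot\f)/(V_1\cdot\f)$ belongs to $\Q[[z]]$ and converges near $0$, and
\begin{equation}\label{small}
\Bigl|y_1+\sum_{i\ge2}g_i(x)y_i\Bigr|\ll b^{(\ell-q+(1-\lambda)\omega_1)N}.
\end{equation}
By \eqref{ysize}, this remains true when each $g_i$ is replaced by its truncation $\sum_{l\le v}g_{il}z^l$, for a sufficiently large fixed $v$. We claim that
\[
\theta:=k\ell-q+(1-\lambda)\omega_1-\sum_{i}d_i\ge0.
\]

Suppose that $\theta<0$. Fix an integer $u>v$ with $(u-v)\theta+vk\ell<0$, and consider the integers
\[
Z_{ij}=b^{uN}x^jy_i\qquad(1\le i\le k,\ 0\le j<u).
\]
Put
\[
L_{1j}=Z_{1j}+\sum_{i\ge2}\sum_{l\le v}g_{il}Z_{i,j+l}\qquad(0\le j<u-v),
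\]
and $L_{ij}=Z_{ij}$ for all other pairs $(i,j)$. As forms in the $Z_{ij}$, these are independent. Let $\Sigma$ be the set of primes dividing $ab$. In the product occurring in the Subspace Theorem, the factors $b^{uN}x^j$ cancel by the product formula. By \eqref{ysize} and \eqref{small}, each $j<u-v$ contributes $O(b^{\theta N})$, and each other $j$ contributes $O(b^{k\ell N})$. Since $\|\mathbf Z\|\ll b^{(u+\ell)N}$, the product is at most $\|\mathbf Z\|^{-\varepsilon}$ for some $\varepsilon>0$ and all large $N$. Thus a fixed non-trivial linear relation among the $Z_{ij}$ holds for infinitely many $N$. This contradicts \eqref{norelation} and proves the claim.

Let $\delta=\min d_i$, so that $0\le\delta\le\ell$. By \eqref{zero} and the choice of $\omega_1$, we have $\omega_1\le\rho'\delta+c$. Therefore
\[
q\le k(\ell-\delta)+(1-\lambda)\rho'\delta+c\le\max\{n,(1-\lambda)\rho'\}\,\ell+c.\qedhere
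\]
\end{proof}

\section{General theorem}

The point $\alpha$ is called \emph{regular} if $\cA$ is defined and invertible at $\alpha^{d^j}$ for all $j\ge0$.

\begin{theorem}\label{general}
Let $\f$ and $\alpha=a/b$ be as in Section~1. If $1,f_2(\alpha),\dots,f_n(\alpha)$ are linearly independent over $\Q$, then
\[
\mu\bigl(f_2(\alpha),\dots,f_n(\alpha)\bigr)=\max\{n-1,\ (1-\lambda)\rho(\f)-1\}.
\]
These numbers are linearly independent whenever $\alpha$ is regular.
\end{theorem}

\begin{proof}
Suppose first that $\alpha$ is regular. For $N=d^m$ we have $\f(\alpha^N)=\cA_m\f(\alpha)$, where $\cA_m=\cA(\alpha^{d^{m-1}})\cdots\cA(\alpha)$. The entries of $\cA(\alpha^{d^j})^{\pm1}$ have logarithmic height $O(d^j)$. Hence there are a constant $c_1$ and positive integers $D_m\le b^{c_1N}$ such that the matrices $D_m\cA_m^{\pm1}$ are integral and, acting on rows, have norm at most $b^{c_1N}$.

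Let $\mu>0$, and assume that $|\h\cdot\f(\alpha)|\le\|\h\|^{-\mu}$ for infinitely many $\h\in\Z^n$. Fix a positive integer $u_0$. For each large $\h$ there are $N=d^m$ and an integer $u\in[u_0,du_0)$ with $b^{uN}\le\|\h\|<b^{(u+1)N}$. Some $u$ occurs for infinitely many $N$. Lemma~\ref{key} applies to $\X=D_m\h\cA_m^{-1}$, with $\ell=u+1+c_1$ and $q=(\mu+1)u+1$. For every $\rho'>\rho$ it gives
\[
(\mu+1)u+1\le\max\{n,(1-\lambda)\rho'\}(u+1+c_1)+c,
\]
where $c$ depends on $\rho'$ but not on $u_0$. Letting $u_0\to\infty$ and then $\rho'\to\rho$ gives the upper bound. It also gives linear independence, since the multiples of a relation would satisfy our assumption for every $\mu$.

For the lower bound, let $P\in\Z[z]^n$ have degree $h$ and order $\omega$. For large $m$, the integer rows $\h_m=D_mb^{hN}P(\alpha^N)\cA_m$ satisfy
\[
\|\h_m\|\ll b^{(h+c_1)N},\qquad 0<|\h_m\cdot\f(\alpha)|\ll b^{(h+c_1-(1-\lambda)\omega)N}.
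\]
So the exponent is at least $(1-\lambda)\omega/(h+c_1)-1$. Varying $P$, we see that it is at least $(1-\lambda)\rho-1$. It is also at least $n-1$.

For arbitrary $\alpha$ we argue as in \cite{AF17}. For large $m$ the point $\beta=\alpha^{d^m}$ is regular, and it has the same $\lambda$ as $\alpha$. Write $\f(z)=\mathcal N(z)\f(z^{d^m})$ with $\mathcal N\in\mathrm{GL}_n(\Q(z))$. If $\mathcal N$ had a pole at $\alpha$, its leading Laurent coefficient would be a non-zero rational matrix annihilating $\f(\beta)$, which is impossible. Thus $\f(\alpha)=\mathcal N(\alpha)\f(\beta)$. If the $f_i(\alpha)$ are linearly independent, the rational matrix $\mathcal N(\alpha)$ is invertible, and the exponents at $\alpha$ and $\beta$ coincide.
\end{proof}

\section{Proofs of Theorems \ref{thue}--\ref{dilcher}}

In each example the three functions are linearly independent over $\Q(z)$, as follows from \cite[Theorems 1--5]{VW}, and every $\alpha$ with $0<|\alpha|<1$ is regular. By Theorem~\ref{general}, we have to show, in the five cases respectively,
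\[
\rho=\tfrac{16}5,\qquad \rho\le\tfrac{83}{24},\qquad \rho=4,\qquad \rho=\tfrac{23}7,\qquad \rho=6.
\]

\begin{proof}[Proof of Theorem \ref{thue}]
We start from
\[
-1+4zT(z)+(1-z)^2T^2(z)=-8z^4+\cdots.
\]
For $M=2^m\ge4$ put $\Pi=\prod_{j<m}(1-z^{2^j})$, so that $T(z^M)=T(z)/\Pi$. The row $(-\Pi^2,4z^M\Pi,(1-z^M)^2)$ has degree $2M$ and order $4M$. Dividing it by the common factor $(1-z^{M/2})(1-z^{M/4})$ leaves degree $5M/4$. Hence $\rho\ge16/5$.

For the upper bound we reduce modulo $2$, as is done for Hankel determinants in \cite{APWW,BHWY}. Put $\epsilon_j=z^{2^j}/(1+z^{2^j})$, $\eta_j=\epsilon_j-\epsilon_j^2$ and $\zeta=\epsilon_0$. In $\Z[[z]]=\Z[[\zeta]]$ we have
\[
(1-z)T=\prod_j(1-2\epsilon_j),\qquad (1-z)^2T^2\equiv1-4\sum_j\eta_j\pmod{16}.
\]
Since $\epsilon_{j+1}=\epsilon_j^2/(1-2\eta_j)$, we also have $\eta_j\equiv\epsilon_j-\epsilon_{j+1}+2\epsilon_j^2\eta_j\pmod4$ and $\epsilon_j\equiv\zeta^{2^j}\pmod2$. With $U(z)=\sum_{j\ge0}z^{2^j}$, it follows that modulo $2$
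\[
\frac{1-(1-z)T}{2}\equiv U(\zeta),\qquad
\frac{1-4\zeta-(1-z)^2T^2}{8}\equiv U(\zeta^3)+U(\zeta)+\zeta+\zeta^2.
\]
A row with coprime integer coefficients has non-zero reduction. Reduction does not lower its order or raise its degree. So it suffices to prove $\rho\le16/5$ for $\f=(1,U(z),U(z^3))^T$ over $\mathbb F_2$. These series are independent over $\mathbb F_2(z)$, because the gaps in the union of their supports tend to infinity.

Let $U_M=z+z^2+z^4+\dots+z^{M/2}$. The matrix $\cB_M$ is the identity with its first column replaced by $(1,U_M(z),U_M(z^3))^T$, so we may take $s=(-\frac32,0,0)$. By the Appendix, \eqref{criterion} holds with $\rho_0=16/5$ and $t_0=41$. The steps $41\le t\le79$ whose pivot $\Phi$ satisfies $\rho_0\deg_s\Phi<t$ are the following.
\[
\begin{array}{c|ccccccccc}
t&42&45&49&56&57&58&64&65&66\\\hline
\text{index of pivot}&3&3&3&1&1&2&1&1&1\\
\deg_s\Phi&13&14&15&16.5&17.5&18&18.5&19.5&20.5
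\end{array}
\]
For $t=80,81$, such a pivot must have index $1$ and weighted degree at least $24.5$.

Since $\det\cB_M=1$, a primitive $P$ of the form \eqref{lift} has $i=0$. Its order is $Mt$, and
\[
P_1=\Phi_1(z^M)+\Phi_2(z^M)U_M(z)+\Phi_3(z^M)U_M(z^3).
\]
If the index of the pivot is $1$ or $3$, the corresponding summand has larger degree than the other two, and $\deg P\ge M(\deg_s\Phi+\frac32)$. If the index is $2$, then $\deg P\ge M(\deg_s\Phi+\frac14)$, because only the second summand contains exponents congruent to $M/4$ modulo $M$. In every case $\omega(P)\le\frac{16}5\deg P$. Lemma~\ref{descent} now gives $\rho\le16/5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stern}]
Let $\f=(1,A,B)^T$. By \cite[Remark 1]{VW}, there are rows $\Psi_k$, with entries of degrees at most $(k-1,k,k+1)$ and with $\omega(\Psi_k)\ge3k+2$, such that $\det(\Psi_k,\Psi_{k+1},\Psi_{k+2})\ne0$ for $1\le k\le50$.

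Let $\Phi\ne0$ have entries of degrees at most $(j-1,j,j+1)$, where $0\le j\le49$, and put $k=j+1$. For some $k\le k'<k''\le k+2$, the determinant $\det(\Phi,\Psi_{k'},\Psi_{k''})$ is non-zero. Its degree is at most $j+k'+k''\le2k+k'+1<3k'+2$. Replacing its first column by the products of its rows with $\f$, we see that it vanishes at $0$ to order at least $\min\{\omega(\Phi),3k'+2\}$. Hence
\begin{equation}\label{sternbound}
\omega(\Phi)\le2k+k'+1\le3j+5.
\end{equation}

Now let $P$ have degree $h\ge48$, and choose $M=2^m$ with $24\le h/M<48$. Iterating the functional equations gives a matrix $\cB_M$ whose columns have degrees at most $M,2M,2M$. The row $\Phi^{(i)}$ attaining the minimum in \eqref{split} therefore satisfies \eqref{sternbound} with $j=\lfloor(h-i)/M\rfloor+2\le49$. Thus
\[
\omega(P)\le i+M(3j+5)\le3h+11M\le\tfrac{83}{24}h.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{lambert}]
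We have $(1-z)G_3(z)-(1+z)F_3(z)=-2z^4+\cdots$. For $M=3^m$ it follows that $(1-z^M)G_3(z)-(1+z^M)F_3(z)$ is a polynomial of degree at most $M$ plus a series of order $4M$. Hence $\rho\ge4$.

Suppose that $P$ has degree $h\ge3$ and $\omega(P)>4h$. Separate the even and odd parts of $P\cdot\f$. One of the polynomials $P_2(z)\pm P_3(-z)$, say $Q=\sum q_jz^j$, is non-zero. The coefficient of $z^\nu$ in $QG_3$ vanishes for all $\nu\in(h,4h]$ of one fixed parity. Call these $\nu$ admissible. For $\nu>h$ this coefficient equals
\[
\sum_{l\ge0}\sigma_l(\nu),\qquad\text{where }\ \sigma_l(\nu)=\sum_{j\equiv\nu\ (\mathrm{mod}\ 3^l)}q_j.
\]
Choose $M=3^m$ with $M\le h<3M$, and put $\sigma=\sigma_m$ and $\psi=\sigma_0+\dots+\sigma_m$. If $0\le j<M$, $i\le8$ and $j+iM$ is admissible, then
\begin{equation}\label{tree}
\psi(j)+q_{j+i'M}=0,\qquad\text{where }i'\in\{0,1,2\},\ i'\equiv i\pmod 3.
\end{equation}
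Since $M$ is odd, we obtain the following.
\begin{itemize}
\item[(a)] If $h<j+M$, then $i=1$ or $i=2$ gives $\psi(j)=0$.
\item[(b)] If $j+M\le h<j+2M$ and $h\ge4M/3$, then $i=2$ or $i=5$ gives $\psi(j)=0$.
\item[(c)] If $j+2M\le h$, then $i=3,5,7$ or $i=4,6,8$ give $q_j=q_{j+M}=q_{j+2M}=-\psi(j)$.
\end{itemize}
We show that $\sigma=0$, using the identity
\begin{equation}\label{squares}
\sum_{0\le j<M}\sigma(j)\sigma_l(j)=\sum_{0\le j<3^l}\sigma_l(j)^2\qquad(l\le m).
\end{equation}
If $h\ge4M/3$, then $\sigma(j)\psi(j)\le0$ for all $j$, and summing \eqref{squares} over $l\le m$ gives $\sigma=0$.

If $h<4M/3$, let $0\le j<M/3$. Case (a) applies to $j+M/3$ and $j+2M/3$, so $\psi$ vanishes at both. They have opposite parities, so for one of them \eqref{tree} holds with $i=3$, and $\sigma$ vanishes there too. The function $\psi-\sigma$ has period $M/3$, so it vanishes identically. Summing \eqref{squares} over $l<m$ gives $\sigma_{m-1}=0$, that is,
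\[
\sigma(j)+\sigma(j+M/3)+\sigma(j+2M/3)=0.
\]
As $\sigma=\psi$ vanishes at the last two points, again $\sigma=0$.

Thus $\sigma=\psi=0$ in both cases. In (a) and (c) this gives $q_j=q_{j+M}=q_{j+2M}=0$. If $j+M\le h<j+2M$, then \eqref{tree} with $i=3$ or $i=4$ shows that one of $q_j,q_{j+M}$ vanishes, and their sum is $\sigma(j)=0$. So $Q=0$, a contradiction. Hence $\rho=4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rudin}]
For $\f=(1,R(z),R(-z))^T$ we have $\cB_M=\mathrm{diag}(1,\mathcal C_M)$, where
\[
\mathcal C_M(z)=\mathcal C(z)\mathcal C(z^2)\cdots\mathcal C(z^{M/2}),\qquad
\mathcal C(z)=\begin{pmatrix}1&z\\1&-z\end{pmatrix}.
\]
By induction, the entries of the first column of $\mathcal C_M$ have the form $\sum_{0\le j<M/2}\pm z^j$, and those of the second have the form $\sum_{M/2\le j<M}\pm z^j$. Also $\det\mathcal C_M=\pm Mz^{M-1}$ and $\mathcal C_M(z)^{-1}=M^{-1}\mathcal C_M(1/z)^T$. We take $s=(0,-\frac12,-1)$.

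Let $\Phi$ be primitive of order $t\ge1$, so that $(\Phi_2(0),\Phi_3(0))\ne(0,0)$. Put
\[
\delta=\max\{\deg\Phi_1,\ \deg\Phi_2,\ \deg\Phi_3-\tfrac12\},
\]
and assume that $t>\delta$. No cancellation occurs in \eqref{lift}, because the two rows of $\mathcal C_M^{-1}$ involve different exponents modulo $M$. So $P$ has degree $i+M\delta$ and order $i+Mt$. It can be a polynomial row only if $i\ge M/2-1$, and it is one for $i=M/2-1$ if $\Phi_3(0)=0$. Consequently, as $M\to\infty$,
\begin{equation}\label{ratio}
\frac{\omega(P)}{\deg P}\le\frac{2t+1}{2\delta+1}+o(1),
\end{equation}
and equality can be attained if $\Phi_3(0)=0$.

Direct expansion shows that the rows
\[
\Phi'=(2+2z^2-8z^3,\ -2+z+z^2+2z^3,\ z-z^2),\qquad \Phi''=(-1-z,\ 1,\ -z^2)
\]
satisfy $\Phi'\cdot\f=8z^{11}+\cdots$ and $\Phi''\cdot\f=-2z^6+\cdots$. For them the fraction in \eqref{ratio} is $23/7$ and $13/4$ respectively. In particular $\rho\ge23/7$.

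By the Appendix, \eqref{criterion} holds with $\rho_0=23/7$ and $t_0=27$. The steps $27\le t<54$ whose pivot satisfies $\rho_0\deg_s\Phi<t$ are the following.
\[
\begin{array}{c|cccccccc}
t&27&28&30&33&36&45&51&52\\\hline
\deg_s\Phi&8&8.5&9&10&10.5&13&14.5&15.5
\end{array}
\]
A non-integral weighted degree is attained by $\Phi_2$, so $\delta\ge\lceil\deg_s\Phi\rceil$. For $t\ne45,51$ this makes the fraction in \eqref{ratio} less than $23/7$.

Applying \eqref{lift} to $\Phi'$ with $(M,i)=(4,1)$ gives a row of order $45$ and degree $13<e(45)$. Applying it to $\Phi''$ with $(M,i)=(8,3)$ gives a row of order $51$ and degree $15<e(51)$. Both rows are primitive, since a common factor would divide $z^i$ and $i$ is the least permitted exponent. Up to constants they are therefore the pivots of steps $45$ and $51$. So the rows \eqref{lift} arising from these two pivots also arise from $\Phi'$ or $\Phi''$, and their ratio is at most $23/7+o(1)$. Lemma~\ref{descent} gives $\rho\le23/7$.
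\end{proof}

\begin{proof}[Proof of Theorem \ref{dilcher}]
Let $\f=(1,S(z),S(z^4))^T$, $M=4^m$ and $\kappa=(M-1)/3$. We have $S(z^M)=W_m\cdot(S(z),S(z^4))$, where $W_0=(1,0)$, $W_1=(0,1)$ and
\[
W_{m+2}=(1+z^M+z^{2M})W_{m+1}-z^MW_m.
\]
For $m\ge1$, induction shows that $\deg W_m=(M-4)/6$, that $\det(W_m,W_{m+1})=z^\kappa$, and that $z^\kappa$ divides $W_{m+1}-W_m$. Put
\[
\Phi=(-1,W_m),\qquad \Psi=\bigl(0,\,z^{-\kappa}(W_{m+1}-W_m)\bigr).
\]
The row $\Phi$ has degree $(M-4)/6$ and order $M$, so $\rho\ge6$. The row $\Psi$ has degree $\kappa$ and order $M-\kappa=2\kappa+1$. The cross product $\Phi\times\Psi$ has first entry $1$ and degree $\kappa$.

Let $P$ have degree $h\ge1$ and $\omega(P)>6h$. Choose $M$ with $M/12\le h<M/3$, so that $h\le\kappa<4h$. The determinant $P\cdot(\Phi\times\Psi)$ has degree at most $h+\kappa$, and it vanishes at $0$ to order at least $\min\{\omega(P),2\kappa+1\}>h+\kappa$. So it is zero, and $P=g_1\Phi+g_2\Psi$. Here $g_1$ and $g_2$ are polynomials, because $\Phi\times\Psi$ has an entry $1$.

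Suppose that $g_2\ne0$. From $\Phi\times P=g_2\,\Phi\times\Psi$ we get
\[
0\le\deg g_2\le h+(M-4)/6-\kappa<h-M/6.
\]
Thus $\omega(P)>6h>M$, and so $\omega(g_2\Psi)\ge M$. Then $z^\kappa$ divides $g_2$, although $\deg g_2<h\le\kappa$. This contradiction shows that $P=g_1\Phi$. Hence $\omega(P)\le\deg g_1+M\le6h+4$, and $\rho=6$.
\end{proof}

\section*{Appendix}

We record the two eliminations of Section~2. Each word lists the indices of the pivots at steps $t=0,1,2,\dots$, in blocks of ten. All weighted degrees used above are obtained by counting letters, and \eqref{criterion} is checked from the tables of $e(t)$.

\subsection*{The elimination for Theorem \ref{thue}}
Here $K=\mathbb F_2$, $\f=(1,U(z),U(z^3))^T$ and $s=(-\frac32,0,0)$. Working modulo $z^{80}$, steps $0$ to $79$ give
\begin{center}
\texttt{1123121323 1233112231 2312313322 2311123113}\\
\texttt{2231231213 2323331122 2233111123 1213233322}.
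\end{center}
As checkpoints, we list the exponents below $80$ which occur in $E_j\cdot\f$ before step $t$.
{\small
\[
\begin{array}{c|c|l}
t&j&\text{exponents}\\\hline
20&1&20,21,22,25,26,30,34,36,37,38,49,50,54,66,68,69,70\\
&2&20,22,24,26,28,32,36,38,48,50,52,64,68,70\\
&3&21,22,24,25,26,30,34,37,38,48,49,50,54,66,69,70\\\hline
40&1&40,43,45,48,49,51,53,61,69,72,75,77\\
&2&40,44,48,52,56,64,72,76\\
&3&40,42,43,44,45,49,50,51,52,53,60,61,68,69,72,74,75,76,77\\\hline
60&1&64\\
&2&60,66\\
&3&60,62,64,67,70,72,76
\end{array}
\]}
The values of $e(t)$ are
\[
\begin{array}{c|cccccccccc}
41\le t\le50&13&13.5&14&14&14.5&15&15&15.5&16&16\\
51\le t\le60&16.5&17&17&18&18&18&18&18.5&19&20\\
61\le t\le70&20&20&21&22&22&22&22&22&22.5&23\\
71\le t\le80&23&23.5&24&24&24.5&25&25&25&26&27
\end{array}
\]
At $t=80$ the weighted degrees are $(24.5,27,27)$, so $e(81),e(82)\ge27$.

\subsection*{The elimination for Theorem \ref{rudin}}
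Here $K=\Q$, $\f=(1,R(z),R(-z))^T$ and $s=(0,-\frac12,-1)$. Steps $0$ to $53$ give
\begin{center}
\texttt{3213213213 3122132132 3311122321 3213312213 2333211111 3222}.
\end{center}
The values of $e(t)$ are
\[
\begin{array}{c|cccccccccc}
27\le t\le36&8.5&9&9&9.5&10&10&10.5&11&11&12\\
37\le t\le46&12&12&12.5&13&13&13.5&13.5&13.5&14.5&14.5\\
47\le t\le54&15&16&16&16&17&17&17&17.5&&
\end{array}
\]
The word can be checked directly from $r_0,\dots,r_{53}$. We obtained it by the following shorter route. Let $\pi_c(j)$ be the set of positions $i$ of the first non-zero terms of the non-zero linear combinations of the sequences $(r_{2i+l})_{i\ge0}$, $c\le l\le j$. Elimination shows that the elements added successively to $\pi_1(j)$, for $j=1,\dots,19$, are
\[
0,1,2,4,3,5,6,7,8,9,10,12,11,13,15,14,17,16,18.
\]
Since $r_{2i}=r_i$ and $r_{2i+1}=(-1)^ir_i$, separating even and odd positions gives
\[
\pi_0(2k+1)=2\pi_0(k)\cup\bigl(2\pi_1(k+1)+1\bigr),\qquad
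\pi_2(2k+1)=2\pi_1(k)\cup\bigl(2\pi_2(k+1)+1\bigr).
\]
Omitting the first or the last sequence imposes one linear condition which involves both halves. Hence, for $c=0,2$, the set $\pi_c(2k)$ consists of $\pi_c(2k-1)$ and the smaller of the two further elements of $\pi_c(2k+1)$. Likewise, $\pi_1(2k+1)$ consists of $\pi_2(2k+1)$ and the smaller of the two further elements of $\pi_0(2k+1)$.

Finally, consider the rows with entries of degrees at most $(k,k,k)$, $(k,k,k+1)$ and $(k,k+1,k+1)$. Their orders are $0,\dots,k$ and the elements of $k+1+\pi_c(2k+3)$, with $c=2,1,0$ respectively. The new order appearing at each of these three stages is a step whose pivot has index $1,3,2$ respectively. After the initial steps $0$ and $1$, taking $0\le k\le17$ gives the word.

\end{document}
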